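\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Derlog}{Derlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Kos}{Kos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
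\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Vector fields liftable over stable maps of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal formula is given for a minimal set of generators of the module of vector fields liftable over any stable real or complex analytic multigerm from an $n$-manifold to a $p$-manifold, $n<p$. All the Betti numbers of this module are expressed in terms of the local algebra and its Koszul homology. The generators are used to recognize hyperplane sections of $\cA_e$-codimension $1$.
\end{abstract}

\section{Introduction}

Liftable vector fields entered singularity theory with Arnol'd's work on the evolution of wave fronts \cite{arnold}. Let $\K$ be $\R$ or $\C$ and let $F:(\K^n,S)\to(\K^p,0)$ be an analytic multigerm. One calls a vector field $\xi$ on the target \emph{liftable} when $\xi\circ F=dF\circ\eta$ for some vector field $\eta$ on the source. The module $\Lift(F)$ of such fields supplies the changes of coordinates used in classification problems. The stable case is the basic one, since the liftable fields of any germ of finite singularity type can be recovered from those of a stable unfolding \cite{no}.

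For stable complex germs with $n\geq p$ the module is free of rank $p$, see \cite{looijenga}, and bases were constructed by Zakalyukin \cite{zak} and Goryunov \cite{goryunov}, among others.

For $n<p$ the module is rarely free, and the general descriptions of it that we know of are confined to corank $1$. Holland and Mond \cite{hm} showed that for the minimal stable corank $1$ germ $(\C^{2k-2},0)\to(\C^{2k-1},0)$ it has projective dimension $1$ and $3k-2$ generators. Houston and Littlestone \cite{hl} wrote these generators down, as three families and the Euler field. Their conjecture that the three families generate the fields annihilating the equation of the image was proved by Al-Bahadeli \cite{albahadeli}. Nishimura, Oset Sinha, Ruas and Wik Atique \cite{norw} found the number of generators, and a procedure for constructing them, for a class of multigerms of corank at most $1$ which includes the minimal stable ones for all $n\leq p$.

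In this paper we treat \emph{every} stable multigerm with $n<p$, over both fields, with no condition on the corank, on $p-n$, or on quasihomogeneity. Theorem~\ref{thm:main} attaches a polynomial liftable field to each infinitesimal symmetry of the equations of the fibre $F^{-1}(0)$. The components of this field are determinants with entries of degree at most $1$, and the theorem says exactly which sets of these fields generate $\Lift(F)$ minimally. Theorem~\ref{thm:betti} gives the ranks in a minimal free resolution. For instance, if $p=n+1$ and $Q$ is the local algebra of $F$, then the minimal number of generators is
\[
p+\dim_\K\Omega_Q ,
\]
where $\Omega_Q$ is the module of K\"ahler differentials. For $Q=\K[y]/\langle y^k\rangle$ and $p=2k-1$ this is $3k-2$.

For two infinite classes we obtain formulae without determinants: Morin's normal forms for every value of $p-n$ (Theorem~\ref{thm:morin}), and the germs of any corank $r$ with $Q=\K[x_1,\dots,x_r]/\langle x\rangle^2$ (Theorem~\ref{thm:square}). For minimal stable germs of corank $1$, the count in \cite{norw} rests on the fact that the generators have independent linear parts. Example~\ref{eg:linear} shows that this already fails in corank $2$.

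Several of the ideas used are borrowed. Regarding $\Lift(F)$ as the kernel of the Kodaira--Spencer map is the standard method for $n\geq p$, see \cite{looijenga}. Mond and Schulze \cite{ms} observe that it gives the depth of the module for the germs of \cite{hl}. For flat versal deformations, the link between liftable fields and the tangent algebra of the special fibre is studied by Palamodov \cite{palamodov}. Our maps are not flat, and Koszul homology accounts for the additional generators. Forming determinants from a truncated Koszul complex goes back to Cayley's treatment of resultants, see \cite{gkz}.

Section~\ref{sec:defs} fixes notation and normal forms. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. In Section~\ref{sec:appl} we apply them to hyperplane sections of stable maps.

\section{Definitions and standard facts}
\label{sec:defs}

All germs and vector fields are $\K$-analytic; we make no claims about $C^\infty$ fields. Our general reference is \cite{mn}. Throughout, $S$ is a non-empty finite set and
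\[
c=p-n\geq 1 .
\]
We write $\OO_{n,S}$ and $\OO_p$ for the rings of function germs on the source and target of $F:(\K^n,S)\to(\K^p,0)$, and $\M$ for the maximal ideal of the target ring. The modules of vector fields on the source, on the target and along $F$ are $\theta_{n,S}$, $\theta_p$ and $\theta(F)$. Put $tF(\eta)=dF\circ\eta$ and
\[
Q(F)=\OO_{n,S}/\M\OO_{n,S},\qquad N(F)=\theta(F)/tF(\theta_{n,S}),\qquad T(F)=N(F)/\M N(F).
\]

\begin{definition}
The kernel of the map $\theta_p\to N(F)$, $\xi\mapsto\xi\circ F$, is $\Lift(F)$. If this map is onto, then $F$ is \emph{stable}. A field $\eta$ with $dF\circ\eta=\xi\circ F$ is a \emph{lowerable} field for $\xi$.
\end{definition}

A stable germ with $n<p$ is finite, that is, $Q(F)$ has finite dimension. For a finite germ $\OO_{n,S}$ is a finite $\OO_p$-module, and $tF$ is injective because each branch is generically an immersion. So for stable $F$ we have exact sequences of finite $\OO_p$-modules
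\begin{equation}\label{eq:ses}
0\to\theta_{n,S}\to\theta(F)\to N(F)\to0,\qquad
0\to\Lift(F)\to\theta_p\to N(F)\to0 .
\end{equation}

\begin{theorem}[Mather \cite{mather}, see also \cite{mn}]\label{thm:mather}
Two stable multigerms with the same dimensions $n<p$ and isomorphic local algebras $Q$ are $\cA$-equivalent, that is, they differ by changes of coordinates in source and target.
\end{theorem}

An $\cA$-equivalence carries liftable fields to liftable fields. Minimal generators for a trivial unfolding $F\times\mathrm{id}_{\K^q}$ are obtained from minimal generators for $F$ by adding the $q$ new coordinate fields.

For finite $F$, with $Q=Q(F)$, let
\[
H_i(F)=\Tor_i^{\OO_p}(\OO_{n,S},\K).
\]
This is the homology of the Koszul complex of $F_1,\dots,F_p$ over $\OO_{n,S}$, and is a $Q$-module. In particular $H_1(F)$ is the module of relations among the $F_j$ modulo those of the form $F_iF_j-F_jF_i=0$. By \cite[Theorems 1.6.16 and 3.3.7]{bh},
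\begin{equation}\label{eq:top}
H_0(F)=Q,\qquad H_c(F)\cong\Hom_\K(Q,\K),\qquad H_i(F)=0\ \text{ for } i>c .
\end{equation}
For any $Q$-module $L$ the Jacobian matrix gives an exact sequence
\begin{equation}\label{eq:der}
0\to\Der(Q,L)\to L^n\xrightarrow{\,dF\,}L^p\to L\otimes_QT(F)\to0,
\end{equation}
where $\Der(Q,L)=\Hom_Q(\Omega_Q,L)$ is the space of $\K$-derivations. We abbreviate $\Der(Q,Q)$ to $\Der Q$.

We now describe the normal forms that we use. Let $R=\K[x_1,\dots,x_r]$ with $r\geq1$, let $s=r+c$, and let $e_1,\dots,e_s$ be the standard basis of $R^s$. Given positive integers $w_1,\dots,w_r$ and $d_1,\dots,d_s$, we give $x^\alpha$ the weight $w\cdot\alpha$ and $x^\alpha e_j$ the weight $w\cdot\alpha-d_j$. For $f\in R^s$ we write $\langle f\rangle$ for the ideal of its components.

\begin{definition}\label{def:model}
A \emph{model} is a choice of weights and of $f,g_1,\dots,g_\tau\in R^s$ such that:
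\begin{enumerate}
\item every term of $f$ has weight $\leq0$, and the part $f^+$ of weight $0$ has no zero in $\C^r\setminus\{0\}$;
\item the set $S$ of complex zeros of $f$ is non-empty and lies in $\K^r$;
\item every term of each $g_i$ has negative weight, and the $g_i$ give a basis of
\[
T=R^s/\bigl(df\,R^r+\langle f\rangle R^s\bigr).
\]
\end{enumerate}
Put $G(x,t)=f(x)+\sum_{i=1}^\tau t_ig_i(x)$ and let $X$ be the germ of $G^{-1}(0)$ at $S\times\{0\}$. The \emph{map of the model} is the projection $\varphi:X\to(\K^\tau,0)$.
\end{definition}

By (i) the algebra $Q=R/\langle f\rangle$ has finite dimension, so $S$ is finite. By (iii) $G$ is a submersion at $S\times\{0\}$, so $X$ is smooth of dimension $\tau-c$. By (ii) we have $Q(\varphi)=Q$. If $S=\{0\}$, $df(0)=0$ and $-e_1,\dots,-e_s$ are among the $g_i$, then $X$ is a graph and $\varphi$ takes Mather's form $(x,u)\mapsto(f(x)+\sum u_ig_i(x),u)$. In particular, those of Mather's normal forms which are quasihomogeneous with positive weights are maps of models as they stand.

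A vector field $\xi=\sum\xi_i\,\pr/\pr t_i$ is determined by the vector of polynomials $\xi(G)=\sum\xi_ig_i$, and we often specify it in this way. The symbol $dG$ always means the Jacobian with respect to $x$, and $\pr_i=\pr/\pr x_i$.

\section{Main results}
\label{sec:main}

The proofs of the statements in this section are given in Section~\ref{sec:proofs}. The first says that nothing is lost by working with models.

\begin{proposition}\label{prop:model}
The map of a model is stable. Every stable multigerm with $n<p$ is $\cA$-equivalent to a trivial unfolding of the map of a model.
\end{proposition}

Fix a model. Let $\kk=R^r\oplus\Mat_s(R)$, where $R^r$ has basis $\pr_1,\dots,\pr_r$ and the matrix units are $E_{lj}=e_le_j^T$. An element $z=(\eta,M)$ of $\kk$ acts on $h\in R^s$ by
\[
z\cdot h=dh\,\eta+Mh .
\]

\begin{definition}
A \emph{symmetry} of $f$ is an element $z\in\kk$ with $z\cdot f=0$. It is \emph{trivial} if it is an $R$-linear combination of the symmetries
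\[
\bigl(f_j\pr_i,\,-(\pr_if)e_j^T\bigr)\qquad\text{and}\qquad\bigl(0,\,f_iE_{lj}-f_jE_{li}\bigr).
\]
The space of symmetries modulo trivial ones is denoted $\Sym(f)$.
\end{definition}

Give $\pr_i$ the weight $-w_i$ and $E_{lj}$ the weight $d_j-d_l$, and put
\[
D=\sum_jd_j-\sum_iw_i .
\]
A subscript $\leq D$ denotes the finite-dimensional span of the monomials of weight at most $D$.

\begin{proposition}\label{prop:finite}
\begin{enumerate}
\item Every class in $\Sym(f)$ has a representative in $\kk_{\leq D}$.
\item There are monomials $a_1,\dots,a_m\in\kk_{\leq D}$ such that $g_1,\dots,g_\tau,a_1\cdot f,\dots,a_m\cdot f$ is a basis of $(R^s)_{\leq D}$.
\item The maps $\varrho\otimes v\mapsto(0,v\varrho^T)$ and $(\eta,M)\mapsto\eta$ give an exact sequence
\begin{equation}\label{eq:sym}
0\to H_1(f)\otimes_QT\to\Sym(f)\to\Der Q\to0 .
\end{equation}
\end{enumerate}
\end{proposition}

Choose $a_1,\dots,a_m$ as in (ii). Writing elements of $(R^s)_{\leq D}$ as columns of coefficients, we form
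\[
\Delta=\det\bigl(g_1\,|\cdots|\,g_\tau\,|\,a_1\cdot G\,|\cdots|\,a_m\cdot G\bigr)\in\K[t].
\]
The entries have degree at most $1$ in $t$, and $\Delta(0)\neq0$. For a symmetry $z\in\kk_{\leq D}$, let $\Delta^z_i$ be the determinant obtained by replacing the $i$th column with $z\cdot G$. Define
\[
\xi_z=\sum_{i=1}^\tau\Delta_i^z\,\frac{\pr}{\pr t_i},\qquad
(\eta_z,M_z)=\Delta\,z-\sum_{j=1}^m\Delta^z_{\tau+j}\,a_j .
\]

\begin{theorem}\label{thm:main}
Let $\varphi$ be the map of a model over $\R$ or $\C$.
\begin{enumerate}
\item Each $\xi_z$ is liftable over $\varphi$, with lowerable field the restriction of $(-\eta_z,\xi_z)$ to $X$.
\item The fields $\xi_{z_1},\dots,\xi_{z_\mu}$ generate $\Lift(\varphi)$ if and only if the classes of $z_1,\dots,z_\mu$ span $\Sym(f)$. They generate it minimally if and only if these classes form a basis.
\end{enumerate}
\end{theorem}

Thus the only equations to be solved are finitely many linear equations with constant coefficients. Next we count the generators and all their higher relations. No normal form is needed for this.

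\begin{theorem}\label{thm:betti}
Let $F:(\K^n,S)\to(\K^p,0)$ be stable with $c=p-n\geq1$. Put $Q=Q(F)$, $\kappa_i=\dim_\K H_i(F)$ and $\delta_i=\dim_\K\Der(Q,H_i(F))$. The ranks $\beta_i$ in a minimal free resolution of $\Lift(F)$ are
\[
\beta_0=p+c(\kappa_1-\kappa_0)+\delta_1,\qquad
\beta_i=c\,\kappa_{i+1}+\delta_{i+1}+\delta_i\quad(i\geq1).
\]
In particular $\beta_c=\dim_\K\Omega_Q$ and $\beta_i=0$ for $i>c$. If some branch of $F$ is not an immersion, then $\Lift(F)$ has projective dimension exactly $p-n$.
\end{theorem}

\begin{corollary}\label{cor:hyper}
If $F$ is stable and $p=n+1$, then the minimal free resolution of $\Lift(F)$ has the form
\[
0\to\OO_p^{\,\omega}\to\OO_p^{\,p+\omega}\to\Lift(F)\to0,\qquad\omega=\dim_\K\Omega_Q .
\]
\end{corollary}

Over $\C$ these results also describe the module $\Derlog(V)$ of fields tangent to the image $V$, since it equals $\Lift(F)$ for stable $F$ by \cite{damon}.

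We turn to two classes in which the determinants can be avoided. The first consists of Morin's normal forms \cite{morin}, which give all stable corank $1$ monogerms with $n<p$ up to equivalence and trivial unfolding. Let $k\geq2$ and $f=(y^k,0,\dots,0)$, with components numbered $0,\dots,c$, $w_1=1$ and all $d_j=k$. Then
\[
G_0=y^k+\sum_{i=0}^{k-2}t_{0,i}y^i,\qquad G_a=\sum_{i=0}^{k-1}t_{a,i}y^i\quad(1\leq a\leq c),
\]
and $\tau=(c+1)k-1$. Call the resulting map $\varphi_{k,c}$. Set $t_{0,k}=1$, and $t_{0,i}=0$ for $i=k-1$ and for $i>k$. For a polynomial $h=\sum h_iy^i$ of degree less than $k$, and $1\leq j\leq k$, put
\[
B_j(h)=\sum_{i=0}^{k-1}\ \sum_{l=0}^{\min(i,j-1)}\bigl(t_{0,i+j-l}\,h_l-t_{0,l}\,h_{i+j-l}\bigr)\,y^i .
\]
These are the rows of the classical B\'ezout matrix of $G_0$ and $h$. A prime denotes $\pr/\pr y$.

\begin{theorem}\label{thm:morin}
The module $\Lift(\varphi_{k,c})$ is minimally generated by the following $c^2k+(c+1)(k-1)$ fields, whose components have degree at most $2$:
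\begin{align*}
\xi^1_{a,b,j}(G)&=B_j(G_a)\,e_b, && 1\leq a,b\leq c,\quad 1\leq j\leq k,\\
\xi^2_{j}(G)&=k\sum_{b=0}^cB_j(G_b')\,e_b-j\,t_{0,j}\,G', && 1\leq j\leq k-1,\\
\xi^3_{a,j}(G)&=k\,B_j(G_a)\,e_0-t_{a,j-1}\,G', && 1\leq a\leq c,\quad 2\leq j\leq k .
\end{align*}
\end{theorem}

The case $c=1$ gives $3k-2$ generators for the maps of \cite{hl}. For general $c$ the number agrees with that found in \cite{norw}.

The second class has arbitrary corank $r\geq2$. Let $f$ have the components $x_ix_j$, for $i\leq j$, followed by $q\geq0$ zeros, with all $w_i=1$ and all $d_j=2$. Then $G$ has components
\[
G_{ij}=x_ix_j+L_{ij},\qquad G_a=L_a\quad(1\leq a\leq q).
\]
Here $L_{ij}=L_{ji}$ and $L_a$ are general polynomials of degree at most $1$ in $x$, except that $L_{ii}$ has no $x_i$ term. Their coefficients are the coordinates $t$. If $u$ has degree at most $2$ in $x$, let $\overline u$ be the result of replacing each $x_ix_j$ with $-L_{ij}$. If $h$ is a vector of degree at most $1$ in $x$, put
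\[
\pi(h)=h-\tfrac12\sum_{i=1}^r(\text{coefficient of $x_i$ in $h_{ii}$})\,\pr_iG .
\]

\begin{theorem}\label{thm:square}
For this model $\Lift(\varphi)$ is generated by the fields $\xi$ for which $\xi(G)$ is one of
\[
\pi\bigl(\overline{x_i\pr_jG}\bigr),\qquad\pi(\rho\,e),\qquad\pi\bigl(\overline{x_i\rho}\;e\bigr).
\]
Here $1\leq i,j\leq r$, the vector $e$ runs through the standard basis of $R^s$, and $\rho$ runs through the $L_a$ and all polynomials of the form $\overline{x_lL_{ij}-x_jL_{il}}$.
\end{theorem}

\begin{example}\label{eg:ten}
Taking $r=2$ and $q=0$ gives the corank $2$ germ $\psi:(\K^6,0)\to(\K^7,0)$,
\[
\psi(u_1,\dots,u_4,x,y)=(u_1,\dots,u_4,\ x^2+u_1y,\ xy+u_2x+u_3y,\ y^2+u_4x).
\]
Use target coordinates $U_1,\dots,U_4,W_1,W_2,W_3$. Up to constant factors, the first family consists of the columns $\zeta_1,\dots,\zeta_4$ of
\[
\begin{pmatrix}
2U_1&-U_1&4U_3&0\\
0&U_2&3U_4&-4U_3\\
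U_3&0&-4U_2&3U_1\\
-U_4&2U_4&0&4U_2\\
2W_1&0&4W_2-U_1U_4&2U_1U_3\\
W_2&W_2&2W_3+2U_2^2-U_3U_4&2W_1+2U_3^2-U_1U_2\\
0&2W_3&2U_2U_4&4W_2-U_1U_4
\end{pmatrix}.
\]
The $(x,y)$-components of their lowerable fields are $(x,0)$, $(0,y)$, $(2y+2u_2,-u_4)$ and $(-u_1,2x+2u_3)$. Up to sign there are two non-zero polynomials $\rho=A_1x+A_2y+A_0$, with $(A_1,A_2,A_0)$ equal to
\begin{align*}
&(W_2+U_2U_3-U_1U_4,\ \ U_1U_2+U_3^2-W_1,\ \ U_1W_3-U_2W_1-U_3W_2),\\
&(U_3U_4+U_2^2-W_3,\ \ W_2+U_2U_3-U_1U_4,\ \ U_4W_1-U_3W_3-U_2W_2).
\end{align*}
Each contributes three fields to the second family:
\begin{gather*}
(2A_2,\,0,\,-A_1,\,0,\,-2A_0,\,U_2A_1,\,U_4A_1),\qquad(0,\,A_1,\,A_2,\,0,\,0,\,-A_0,\,0),\\
(0,\,-A_2,\,0,\,2A_1,\,U_1A_2,\,U_3A_2,\,-2A_0).
\end{gather*}
The $(x,y)$-components of their lowerable fields are $(A_1,0)$, $(0,0)$ and $(0,A_2)$. These ten fields generate $\Lift(\psi)$ minimally.
\end{example}

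\begin{example}\label{eg:linear}
Taking $r=2$ and $q=1$ gives a stable germ $(\K^8,0)\to(\K^{10},0)$ all of whose liftable fields vanish at $0$. The module needs $23$ generators, but the linear parts of its elements span a space of dimension at most $22$. For such germs of corank $1$ these two numbers are equal, by \cite[Theorem 1]{norw}. So the corank hypothesis in that theorem cannot be removed.
\end{example}

\section{Proofs of liftability and generation}
\label{sec:proofs}

The proofs use a single complex. For a vector $h$ of $s$ polynomials in $x$, let $\Kos(h)$ be the Koszul complex on generators $\varepsilon_1,\dots,\varepsilon_s$ with $\varepsilon_j\mapsto h_j$. Let $\cC(h)$ be the mapping cone of
\[
dh:\Kos(h)^r\to\Kos(h)^s,
\]
so that $\cC_i(h)=\Kos_i(h)^s\oplus\Kos_{i-1}(h)^r$. If we identify $\varepsilon_je_l$ with $E_{lj}$, then $\cC_1(f)\to\cC_0(f)$ becomes the map $\kk\to R^s$, $z\mapsto z\cdot f$. The basis elements $\varepsilon_j\pr_i$ and $(\varepsilon_i\wedge\varepsilon_j)e_l$ of $\cC_2(f)$ map, up to sign, to the generators of the trivial symmetries. Hence
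\[
H_0(\cC(f))=T,\qquad H_1(\cC(f))=\Sym(f).
\]

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The homology of $\Kos(f)$ has finite dimension and is supported on $S$, so it agrees with the Koszul homology $H_i(f)$ of the multigerm of $f$ at $S$. Part (iii) is then the long exact sequence of the cone, combined with \eqref{eq:der}.

Give $\varepsilon_j$ the weight $d_j$. The differential of $\cC(f)$ does not raise weights, and the associated graded complex is $\cC(f^+)$. We claim that $\cC(f^+)$ is exact in weights greater than $D$.

By Definition~\ref{def:model}(i), $\Kos(f^+)$ has homology of finite length, supported at the origin. The local cohomology of a free $R$-module at $\langle x\rangle$ is concentrated in degree $r$. So the two spectral sequences of the tensor product of $\Kos(f^+)$ with the \v Cech complex of $x_1,\dots,x_r$ both collapse, and give graded isomorphisms
\[
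H_i(\Kos(f^+))\cong H_{i+r}\bigl(H^r_{\langle x\rangle}(R)\otimes_R\Kos(f^+)\bigr).
\]
The module $H^r_{\langle x\rangle}(R)$ is spanned by the monomials with all exponents negative, so it lives in weights $\leq-\sum w_i$. The basis elements of $\Kos(f^+)$ have weights $\leq\sum d_j$. Thus $\Kos(f^+)$ has homology only in weights $\leq D$. As the class of $1$ is non-zero, $D\geq0$. Since the $e_j$ and $\pr_i$ have negative weights, the claim follows from the long exact sequence of the cone.

Consequently $\cC(f)_{\leq\nu}/\cC(f)_{\leq\nu-1}$ is exact for every $\nu>D$, and the inclusion $\cC(f)_{\leq D}\subset\cC(f)$ is an isomorphism on homology. On $H_1$ this gives (i). On $H_0$ it gives
\[
(R^s)_{\leq D}=\K g_1\oplus\dots\oplus\K g_\tau\oplus(\kk_{\leq D}\cdot f),
\]
because the $g_i$ have negative weights and $D\geq0$. The last summand is spanned by images of monomials, and (ii) follows.
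\end{proof}

Write $\OO=\OO_\tau$ and form $\cC(G)$ over the ring $\OO[x]$. It is a complex of free $\OO$-modules whose reduction modulo $\M$ is $\cC(f)$.

\begin{lemma}\label{lem:res}
The complex $\cC(G)$ is a resolution of $N(\varphi)$, and the map $\theta_\tau\to N(\varphi)$ sends $\xi$ to the class of $\xi(G)$. The germ $\varphi$ is stable, $\Lift(\varphi)\subset\M\theta_\tau$, and
\[
\dim_\K\Lift(\varphi)/\M\Lift(\varphi)=\dim_\K\Sym(f).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\OO[x]/\langle G\rangle$. Every monomial in $x$ occurring in $G_j-f_j^+$ has weight less than $d_j$. By induction on weight, a finite set of monomials spanning $R/\langle f^+\rangle$ therefore generates $\Lambda$ over $\OO$. It follows that every maximal ideal of $\Lambda$ contains $\M$, and so is the ideal of a point of $S\times\{0\}$.

For each $\nu$ the Artinian ring $\Lambda/\M^\nu\Lambda$ is the product of its localizations at these points, and hence equals $\OO_X/\M^\nu\OO_X$. So the map $\Lambda\to\OO_X$ of finite $\OO$-modules is an isomorphism after completion, and therefore an isomorphism.

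At each point of $S\times\{0\}$ the $G_j$ have independent linear parts, so they form a regular sequence in the corresponding localization of $\OO[x]$. The homology of $\Kos(G)$ is a $\Lambda$-module, and we conclude that $\Kos(G)$ resolves $\OO_X$. Thus $\cC(G)$ has the same homology as the two-term complex $dG:\OO_X^r\to\OO_X^s$.

The map
\[
\OO_X^r\oplus\OO_X^\tau\to\OO_X^s,\qquad(\eta,\xi)\mapsto dG\,\eta+\sum\xi_ig_i,
\]
is onto, and its kernel is the module of vector fields on $X$. The projection of this kernel to $\OO_X^\tau=\theta(\varphi)$ is $t\varphi$. Hence $\ker dG\cong\ker t\varphi$, which is zero as $\varphi$ is finite, and $\xi\mapsto\sum\xi_ig_i$ identifies $N(\varphi)$ with the cokernel of $dG$. This proves the first sentence.

By Definition~\ref{def:model}(iii), the map $\theta_\tau\to N(\varphi)$ is an isomorphism modulo $\M$. It is therefore onto by Nakayama's Lemma, its kernel lies in $\M\theta_\tau$, and
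\[
\Lift(\varphi)/\M\Lift(\varphi)\cong\Tor_1^\OO(N(\varphi),\K)=H_1(\cC(f))=\Sym(f).\qedhere
\]
\end{proof}

The next lemma allows us to recognize generators by putting $t=0$.

\begin{lemma}\label{lem:symbol}
A field $\xi$ is liftable over $\varphi$ if and only if $\xi(G)=Z\cdot G$ for some $Z\in\kk\otimes_\K\OO$. In that case:
\begin{enumerate}
\item $Z(0)$ is a symmetry, and its class $\sigma(\xi)\in\Sym(f)$ depends only on $\xi$;
\item the linear part of $\xi$, viewed as an endomorphism of $\K^\tau\cong T$, sends $g_i$ to the class of $Z(0)\cdot g_i$.
\end{enumerate}
Moreover, $\sigma$ induces an isomorphism $\Lift(\varphi)/\M\Lift(\varphi)\to\Sym(f)$.
\end{lemma}

\begin{proof}
The criterion for liftability is contained in Lemma~\ref{lem:res}. As $\xi(0)=0$, we have $Z(0)\cdot f=0$. Two choices of $Z$ differ by a cycle of $\cC(G)$. This cycle is a boundary, so its value at $t=0$ is a trivial symmetry. This gives (i). Differentiating $\xi(G)=Z\cdot G$ with respect to $t_i$ at $t=0$ gives
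\[
\sum_j\frac{\pr\xi_j}{\pr t_i}(0)\,g_j=Z(0)\cdot g_i+\frac{\pr Z}{\pr t_i}(0)\cdot f .
\]
The last term is zero in $T$, which proves (ii).

For $u\in\OO$ we have $\sigma(u\xi)=u(0)\sigma(\xi)$, so $\sigma$ vanishes on $\M\Lift(\varphi)$. If $z\in\kk_{\leq D}$ is a symmetry, then Cramer's rule says
\[
\Delta\;z\cdot G=\sum_{i=1}^\tau\Delta_i^z\,g_i+\sum_{j=1}^m\Delta^z_{\tau+j}\;a_j\cdot G .
\]
All the $\Delta^z_i$ vanish at $t=0$, because the column $z\cdot G$ does. Hence
\begin{equation}\label{eq:cramer}
\xi_z(G)=(\eta_z,M_z)\cdot G\qquad\text{and}\qquad\sigma(\xi_z)=\Delta(0)\,[z].
\end{equation}
By Proposition~\ref{prop:finite}(i), $\sigma$ is onto. The induced map is then an isomorphism, since by Lemma~\ref{lem:res} its source and target have the same finite dimension.
\end{proof}

We call $\sigma(\xi)$ the \emph{symbol} of $\xi$. By Nakayama's Lemma, liftable fields generate $\Lift(\varphi)$ exactly when their symbols span $\Sym(f)$, and do so minimally exactly when the symbols form a basis.

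\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cramer}, the field $(-\eta_z,\xi_z)$ on $\K^r\times\K^\tau$ sends $G$ to $M_zG$. So it is tangent to $X$, and it projects to $\xi_z$. This is (i). Part (ii) follows from the formula for $\sigma(\xi_z)$, as $\Delta(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Stability was shown in Lemma~\ref{lem:res}. Now let $F$ be stable. Take $r\geq1$ at least as large as the corank of every branch, and put $s=r+c$. Choose a set $S\subset\K^r$ with one point for each branch, and germs $f^a:(\K^r,a)\to(\K^s,0)$, $a\in S$, having the local algebras of the branches.

Let $\M_a$ be the maximal ideal at $a$, and choose $\ell$ with $\M_a^\ell\subset\langle f^a\rangle$ for all $a$. If $f\equiv f^a$ modulo $\M_a^{\ell+1}$, then $\langle f\rangle=\langle f^a\rangle$ at $a$ by Nakayama's Lemma, and $df\equiv df^a$ modulo this ideal. So $f$ and $f^a$ have the same $Q$ and the same $T$ at $a$.

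Let $\mathfrak a=\langle q_1,\dots,q_N\rangle\subset R$ be the ideal of polynomials lying in every $\M_a^{\ell+1}$. By the Chinese Remainder Theorem there are $\tilde f\in R^s$, congruent to each $f^a$ modulo $\M_a^{\ell+1}$, and $g_1,\dots,g_\tau\in R^s$ giving a basis of $\bigoplus_aT(f^a)$. Take $d$ greater than $(\ell+1)|S|$ and than the degrees of $\tilde f$, the $g_i$ and the $q_\nu$. For each $i\leq r$ choose a monic $P_i\in\K[x_i]$ of degree $d$ divisible by $\prod_{a\in S}(x_i-a_i)^{\ell+1}$, so that $P_i\in\mathfrak a$. Put
\[
f=\tilde f+\sum_{i=1}^rP_i\,e_i+\Bigl(\sum_\nu\lambda_\nu q_\nu\Bigr)e_{r+1},\qquad\lambda\in\K^N .
\]
With all $w_i=1$ and all $d_j=d$ we have $f^+=(x_1^d,\dots,x_r^d,0,\dots,0)$, so condition (i) of Definition~\ref{def:model} holds.

The polynomials $f_1,\dots,f_r$ do not depend on $\lambda$ and have finitely many common complex zeros. If $b$ is such a zero and $b\notin S$, then some $q_\nu(b)$ is non-zero. So $f_{r+1}(b)=0$ defines a proper affine subspace of the space $\C^N$ of all $\lambda$. Finitely many such subspaces cannot cover $\K^N$, and we choose $\lambda$ outside them. Then $S$ is the full complex zero set of $f$, and conditions (ii) and (iii) hold.

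The map $\varphi$ of this model has local algebra $Q\cong Q(F)$. Applying \eqref{eq:der} to $f$ and to $F$ gives
\[
\tau=c\dim_\K Q+\dim_\K\Der Q=\dim_\K T(F),
\]
and this is at most $p$ because $F$ is stable. By Theorem~\ref{thm:mather}, $F$ is $\cA$-equivalent to $\varphi\times\mathrm{id}_{\K^{p-\tau}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti} and Corollary~\ref{cor:hyper}]
Write $H_i=H_i(F)$ and $N=N(F)$. The first sequence in \eqref{eq:ses} gives exact sequences
\[
H_i^n\xrightarrow{\,dF\,}H_i^p\to\Tor_i^{\OO_p}(N,\K)\to H_{i-1}^n\xrightarrow{\,dF\,}H_{i-1}^p .
\]
By \eqref{eq:der} the first map has kernel of dimension $\delta_i$, and hence cokernel of dimension $c\kappa_i+\delta_i$. With $\delta_{-1}=0$ we obtain
\[
\dim_\K\Tor_i(N,\K)=c\kappa_i+\delta_i+\delta_{i-1}.
\]
The second sequence in \eqref{eq:ses} gives $\beta_i=\dim\Tor_{i+1}(N,\K)$ for $i\geq1$, and
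\[
\beta_0=p+\dim\Tor_1(N,\K)-\dim\Tor_0(N,\K).
\]
These are the stated formulae.

By \eqref{eq:top}, $\kappa_i=\delta_i=0$ for $i>c$, and
\[
\Der(Q,H_c)\cong\Hom_Q\bigl(\Omega_Q,\Hom_\K(Q,\K)\bigr)\cong\Hom_\K(\Omega_Q,\K).
\]
So $\beta_c=\delta_c=\dim\Omega_Q$. The fibre of $\Omega_Q$ at a point of $S$ has dimension equal to the corank there, so $\Omega_Q=0$ only if every branch is an immersion. Finally, if $c=1$, then $\kappa_1=\kappa_0$ by \eqref{eq:top}, and so $\beta_0=p+\dim\Omega_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morin}]
Write a polynomial in $y$ as $h=y^jh^{[j]}+h^{<j}$, where $\deg h^{<j}<j$. For $\deg h<k$, comparison of coefficients gives
\[
B_j(h)=G_0^{[j]}h^{<j}-h^{[j]}G_0^{<j}=G_0^{[j]}h-h^{[j]}G_0 .
\]
The middle expression has degree less than $k$, and its coefficient of $y^{k-1}$ is $h_{j-1}$. So each vector in the theorem has degree less than $k$ and no $y^{k-1}e_0$ term. It is therefore a combination of the $g_i$, and does define a vector field.

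The right-hand expression shows that each vector has the form $Z\cdot G$, so the fields are liftable. At $t=0$ we have $G_0^{[j]}=y^{k-j}$ and $G_a=0$ for $a\geq1$. The values of $Z(0)$ for the three families are thus
\begin{equation}\label{eq:morinsymbols}
\bigl(0,\ y^{k-j}E_{ba}\bigr),\qquad k\bigl(y^{k-j}\pr_y,\ -ky^{k-1-j}E_{00}\bigr),\qquad\bigl(0,\ ky^{k-j}E_{0a}\bigr).
\end{equation}
Now $\Der Q$ has basis $y^i\pr_y$, $1\leq i\leq k-1$, so the second family maps to a basis of $\Der Q$. The $Q$-module $H_1(f)$ is free on $\varepsilon_1,\dots,\varepsilon_c$, and $T$ has basis $y^ie_b$ with $0\leq i\leq k-1$ and $(i,b)\neq(k-1,0)$. So the first and third families give a basis of $H_1(f)\otimes T$. By \eqref{eq:sym} the symbols form a basis of $\Sym(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
The coefficient of $x_j$ in the $jj$ component of $\pr_iG$ is $2$ if $i=j$ and $0$ otherwise. So $\pi(h)$ has no $x_ie_{ii}$ terms and defines a vector field. The bar operation subtracts a combination of the $G_{ij}$, the operation $\pi$ subtracts a combination of the $\pr_iG$, and
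\[
x_lL_{ij}-x_jL_{il}=x_lG_{ij}-x_jG_{il},\qquad L_a=G_a .
\]
Hence every listed vector has the form $Z\cdot G$.

When either operation is applied to an expression vanishing at $t=0$, the coefficients of the subtracted combination vanish there too, and $Z(0)$ is unchanged. This covers every operation used except the bar in the first family, which alters only the matrix part of $Z$. So the symbols of the first family map to the derivations $x_i\pr_j$, which form a basis of $\Der Q$. The other symbols are $\varrho\otimes e$ and $x_i\varrho\otimes e$, where $\varrho$ runs through the $\varepsilon_a$ and the $x_l\varepsilon_{ij}-x_j\varepsilon_{il}$. These $\varrho$ generate the relations among the components of $f$, and $Q$ is spanned by $1,x_1,\dots,x_r$. So these symbols span $H_1(f)\otimes T$, and \eqref{eq:sym} completes the proof.
\end{proof}

\begin{proof}[Proof of the assertions in Examples~\ref{eg:ten} and \ref{eg:linear}]
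For $Q=\K[x,y]/\langle x,y\rangle^2$ the space $\Omega_Q$ has basis $dx$, $dy$, $x\,dy$. So $\Lift(\psi)$ needs $7+3$ generators by Corollary~\ref{cor:hyper}. Let $H$ and $T$ be the first Koszul homology and the space $T$ of $(x^2,xy,y^2)$. The symbols of $\zeta_1,\dots,\zeta_4$ map to a basis of $\Der Q$. Up to non-zero factors, the other six symbols are the tensor products of the two minimal generators $(y,-x,0)$ and $(0,-y,x)$ of $H$ with the three minimal generators $e_j$ of $T$. These products are linearly independent. So the ten symbols are independent, and hence a basis. In particular $\dim H\otimes T=6$.

For $f=(x^2,xy,y^2,0)$ the two modules become $H\oplus Q\varepsilon_4$ and $T\oplus Qe_4$. As $\dim H=\dim Q=3$ and $\dim T=7$, the sequence \eqref{eq:sym} gives
\[
\dim\Sym(f)=(6+3+7+3)+4=23 .
\]
The relation $(y^2,-xy,0)$ is not a constant linear combination of $(xy,-x^2,0)$, $(y^2,0,-x^2)$ and $(0,y^2,-xy)$. By homogeneity it is non-zero in $H$. Therefore $z=(0,\,y^2E_{41}-xyE_{42})$ is non-zero in the summand $H\otimes Qe_4$ of $H_1(f)\otimes(T\oplus Qe_4)$, and $\xi_z$ belongs to a minimal set of generators. The entries of $z$ lie in $\langle f\rangle$, so $\xi_z$ has zero linear part by Lemma~\ref{lem:symbol}(ii). Since all liftable fields vanish at $0$, their linear parts are spanned by those of the other $22$ generators.
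\end{proof}

\section{An application to maps of $\cA_e$-codimension $1$}
\label{sec:appl}

In this section $\K=\C$. The \emph{$\cA_e$-codimension} of a germ $F$ is the dimension of the cokernel of $\theta_p\to N(F)$. For sections of a stable map it can be read off from the liftable fields.

\begin{theorem}[Damon \cite{damon}, in the form given in {\cite[Section 5]{hl}}]\label{thm:damon}
Let $F:(\C^n,0)\to(\C^p,0)$ be stable, and let $h:(\C^p,0)\to(\C,0)$ be a submersion whose zero set is transverse to $F$. Then the section $(h\circ F)^{-1}(0)\to h^{-1}(0)$ of $F$ has $\cA_e$-codimension
\[
\dim_\C\OO_p/\langle h,\ \xi(h):\xi\in\Lift(F)\rangle .
\]
\end{theorem}

For the map of a model this ideal lies in $\M$. By Nakayama's Lemma, the section has codimension $1$ exactly when the linear parts of $h$ and of the $\xi(h)$ have no common zero other than the origin.

For $c=1$ and $k>2$, the sufficiency of the following condition was proved in \cite{hl}.

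\begin{theorem}
Let $h=\sum\lambda_{a,i}t_{a,i}$ define a hyperplane transverse to $\varphi_{k,c}$. The section has $\cA_e$-codimension $1$ if and only if $\lambda_{0,k-2}\neq0$ and $\lambda_{b,k-1}\neq0$ for some $b\geq1$.
\end{theorem}

\begin{proof}
Regard $h$ as a linear form on $T=\C[y]/\langle y^{k-1}\rangle\oplus Q^c$, and write a point of $\C^\tau$ as a vector of polynomials $\gamma=(\gamma_0,\dots,\gamma_c)$ in the span of the $g_i$. By Lemma~\ref{lem:symbol}(ii) and \eqref{eq:morinsymbols}, the common zeros in question are the solutions of $h(\gamma)=0$ together with
\[
h(Q\gamma_ae_b)=0\quad(a\geq1,\ b\geq0),\qquad
h\bigl(y^i(y\gamma'-k\gamma_0e_0)\bigr)=0\quad(0\leq i\leq k-2).
\]
Suppose that the condition holds. Every non-zero ideal of $Q$ contains $y^{k-1}$, so the first set of equations forces $\gamma_a=0$ for $a\geq1$. In the same way, the second set then forces $y\gamma_0'-k\gamma_0=0$. As $\deg\gamma_0<k$, this gives $\gamma=0$.

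Conversely, if $\lambda_{0,k-2}=0$, then $y^{k-2}e_0$ is a non-zero solution. If $\lambda_{b,k-1}=0$ for all $b\geq1$, then $y^{k-1}e_1$ is one.
\end{proof}

Corank $2$ germs $(\C^5,0)\to(\C^6,0)$ of $\cA_e$-codimension $1$ are known to exist, see \cite{mond}. The fields of Example~\ref{eg:ten} tell us exactly which hyperplanes produce them.

\begin{theorem}
Let $h=\sum_{i=1}^4\lambda_iU_i+\sum_{j=1}^3\nu_jW_j$ with $(\lambda_1,\dots,\lambda_4)\neq0$. The section of $\psi$ by $h=0$ has $\cA_e$-codimension $1$ if and only if the binary cubic
\[
P=2\lambda_1X^3-3\lambda_3X^2Y-3\lambda_2XY^2+2\lambda_4Y^3
\]
has no repeated factor.
\end{theorem}

\begin{proof}
The hypothesis on $\lambda$ says that the hyperplane is transverse to $\psi$. Let $I$ be the ideal in Theorem~\ref{thm:damon}. Modulo $\M^2+\langle W_1,W_2,W_3\rangle$ the last six fields of Example~\ref{eg:ten} vanish, and $h\equiv\zeta_1(h)+\zeta_2(h)$. The $\zeta_i(h)$ become linear forms in $U_1,\dots,U_4$, with determinant
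\[
\begin{vmatrix}
2\lambda_1&0&\lambda_3&-\lambda_4\\
-\lambda_1&\lambda_2&0&2\lambda_4\\
0&-4\lambda_3&4\lambda_1&3\lambda_2\\
3\lambda_3&4\lambda_4&-4\lambda_2&0
\end{vmatrix}
=9\lambda_2^2\lambda_3^2+24\lambda_1\lambda_2^3+24\lambda_3^3\lambda_4+72\lambda_1\lambda_2\lambda_3\lambda_4-48\lambda_1^2\lambda_4^2 .
\]
This is one ninth of the discriminant of $P$. So if $I=\M$, then $P$ has no repeated factor.

Suppose conversely that the discriminant is non-zero. Modulo $\M^2$, the last six fields applied to $h$ give
\[
2\lambda_1A_2-\lambda_3A_1,\qquad\lambda_2A_1+\lambda_3A_2,\qquad2\lambda_4A_1-\lambda_2A_2,
\]
where $(A_1,A_2)$ is $(W_2,-W_1)$ or $(-W_3,W_2)$. Up to non-zero factors these are the coefficients of $A_2P_X+A_1P_Y$. Since $P$ is not a cube, $P_X$ and $P_Y$ are linearly independent. Hence $W_1$, $W_2$ and $W_3$ lie in $I+\M^2$. The determinant then shows that the $U_i$ do too, and so $I=\M$.
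\end{proof}

\end{document}
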